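\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Tunnel effect for the Lindblad operator\\ of a driven Kerr resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Lindblad operator of a Kerr resonator with one- and two-photon driving and loss, when the scale $N$ of the photon number tends to infinity. Its low lying spectrum is shown to coincide with that of a supersymmetric operator of Kramers-Fokker-Planck type. For generic parameters we deduce the exponentially small eigenvalues up to a factor $1+\cO(1/N)$. This gives the exponent and the prefactor of the spectral gap in optical bistability.

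\smallskip
\centerline{\bf R\'esum\'e}
\smallskip
Nous \'etudions l'op\'erateur de Lindblad d'un r\'esonateur de Kerr forc\'e et amorti, dans la limite des grands nombres de photons. Le bas de son spectre co\"{\i}ncide avec celui d'un op\'erateur supersym\'etrique. Pour des param\`etres g\'en\'eriques, nous en d\'eduisons l'exposant et le pr\'efacteur du trou spectral.
\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020}: 35P15, 47B44, 81Q20, 81Q60, 81S22, 82C31

\tableofcontents

\section{Introduction}

The subject of this paper is the bottom of the spectrum of $-\cL$, where
\begin{gather}
\cL\rho=-i[H,\rho]+\kappa\,\cD[a]\rho+\frac{\eta}{N}\,\cD[a^2]\rho,\label{L}\\
H=-\Delta a^*a+\frac{U}{2N}a^{*2}a^2+\sqrt N(Fa^*+\bar Fa)+\frac12(Ga^{*2}+\bar Ga^2),\nonumber
\end{gather}
is the Lindblad operator of a driven Kerr resonator. Here $a$ is the annihilation operator on $\cF=\ell^2(\mathbf N)$ and $\cD[L]\rho=L\rho L^*-\frac12(L^*L\rho+\rho L^*L)$. The parameters
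\[
\Delta,U\in\mathbf R,\quad F,G\in\mathbf C,\quad\kappa>0,\quad\eta\ge0,\quad(U,\eta)\ne(0,0)
\]
are fixed and $N\to\infty$. Physically $N$ is the scale of the photon number, and this is the thermodynamic limit in which the resonator displays a dissipative phase transition \cite{CaFaCi}. With the notation
\begin{equation}\label{par}
m=\frac\kappa2-i\Delta,\quad\zeta=\eta+iU,\quad f=iF,\quad g=iG,\quad h=\frac1{2N},
\end{equation}
the mean-field equation for $\alpha=\tr(a\rho)/\sqrt N$ is $\dot\alpha=-v(\alpha)$, where
\begin{equation}\label{v}
v(\alpha)=q(\alpha)\bar\alpha+\ell(\alpha),\qquad q(\alpha)=\zeta\alpha^2+g,\qquad\ell(\alpha)=m\alpha+f.
\end{equation}
It may have several stable equilibria. The quantum system switches between them, and the switching rate is the spectral gap of $\cL$.

The steady state was found by Drummond and Walls \cite{DrWa} for $G=0$, see \cite{BaMiCaCi} for the general case. The gap has been studied since the 1980s, numerically \cite{RiSaHaWa,CaFaCi} and by semiclassical arguments \cite{DySm,LeBrPaSzGi}. For $F=0$, a formula with a prefactor was derived from a potential barrier approximation by Drummond and Kinsler \cite{DrKi}, and extended to non-vanishing $\Delta,U$ in \cite{Su,My}. For general driving, Carde, Gautier, Didier, Petrescu, Cohen and McDonald \cite{Ca} recently obtained the exponent from a saddle point approximation of the Keldysh path integral, the prefactor being fitted to numerical data. Noachtar and Clerk \cite{NoCl} conjectured, for a class of models that contains the case $G=0$, that the exponentially long time scale can be read off from a purification of the steady state. These predictions agree with numerical diagonalization, but we know of no proof of them, even at the level of the exponent.

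In this paper we prove the asymptotics of the gap, prefactor included. The main obstacle is that $\cL$ is far from selfadjoint. It can be written formally as a Fokker-Planck operator, but the diffusion matrix and the potential are then complex and the potential is multivalued. Neither the maximum principle nor the variational methods of metastability are available in that representation.

We use instead the approach of H\'erau, Hitrik and Sj\"ostrand \cite{HHS} to the Kramers-Fokker-Planck operator. Following \cite{Bi,TaTaKu}, they write that operator as a Witten Laplacian for a non-symmetric bilinear form. They then obtain the small eigenvalue from the matrix of the Witten differential between states of degree 0 at the wells and a state of degree 1 at the saddle point. Our first observation is that $\cL$ has the same structure. There is an injective map $W$ with dense range such that
\begin{equation}\label{susy}
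\cL W=-WP,\qquad P=\begin{pmatrix}A^*&d^*\end{pmatrix}\begin{pmatrix}0&-1\\1&\Gamma\end{pmatrix}\begin{pmatrix}A\\d\end{pmatrix},\qquad\Gamma\ge\kappa,
\end{equation}
where $P$ acts on $\cF\otimes\cF$. The annihilation operator $d$ plays the role of $h\partial_y+y$ in \cite{HHS}, and $A$, essentially a quantization of $v$, that of $h\partial_x+V'(x)$. The map $W$ is built from the purification of the steady state found by Stannigel, Rabl and Zoller \cite{StRaZo} and by Roberts and Clerk \cite{RoCl}, whose existence was explained in \cite{RoLiCl} by a hidden time-reversal symmetry. The second point is that the interaction matrix can be computed although there is no Morse function. We integrate coherent states along the descent curves of a multivalued function.

In the case of optical bistability the result is as follows. Let $G=0$ and assume that the equation $x|m+\zeta x|^2=|F|^2$ has three positive roots $x_{-1}<x_0<x_1$. Let $J_j$ be the derivative of the left hand side at $x_j$, and $\lambda_0$ the positive root of $\lambda^2+(\kappa+4\eta x_0)\lambda+J_0=0$. Then the gap is
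\begin{equation}\label{DW}
\mu_1=\Big(1+\cO\Big(\frac1N\Big)\Big)\frac{\lambda_0}{2\pi}\sum_{j=\pm1}\frac{x_j}{x_0}\sqrt{\frac{J_j}{|J_0|}}\,\exp\Big(-2N\int_{x_j}^{x_0}\log\frac{x|m+\zeta x|^2}{|F|^2}\,\dd x\Big),
\end{equation}
and the other non-zero eigenvalues stay at a fixed distance from the imaginary axis. Theorem \ref{main} gives the full statement for two stable equilibria and general $F,G$. Its exponent is the one predicted in \cite{Ca}, with a specified determination of the logarithms. Theorem \ref{gen} treats any number of equilibria. We do not claim uniformity near bifurcations or as $\kappa\to0$. Thermal noise and dephasing are not covered, since they destroy the symmetry behind \eqref{susy}.

The paper is organized as follows.

\smallskip\noindent
In Section \ref{ap} we construct the semigroup of $\cL$ and show that the spectrum near the imaginary axis is discrete.

\smallskip\noindent
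In Section \ref{ss} we establish \eqref{susy}.

\smallskip\noindent
In Section \ref{geo} we study the zeros of $v$ and the descent curves.

\smallskip\noindent
In Section \ref{loc} we separate the small eigenvalues of $P$ from the rest of its spectrum and identify them with those of $-\cL$.

\smallskip\noindent
In Section \ref{as} we compute the interaction matrix and the small eigenvalues.

\smallskip\noindent
In Section \ref{2w} we specialize to two stable equilibria and obtain the explicit formulae.

\section{A priori estimates}\label{ap}

In this section and the next one $N$ is fixed, and constants may depend on it. A double sequence $u=(u_{jk})$ is viewed either as an operator on $\cF$ or as a vector in $\cF\otimes\cF$. Let $\cH^s$ be the Hilbert space with norm
\[
\|u\|_s^2=\sum_{j,k}(1+j+k)^{2s}|u_{jk}|^2,
\]
and put $\cS=\bigcap_s\cH^s$. We use the same notation for simple sequences and drop the index $s=0$. Scalar products are linear in the first argument. The elements of $\cH^2$ are of trace class. Every density matrix with $\tr(\rho(a^*a)^4)<\infty$ belongs to $\cH^2$, since $\rho^2\le\rho$.

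Let $B$ be a polynomial in the creation and annihilation operators of the two indices, and assume that for all $s\ge s_0$,
\begin{equation}\label{acc}
\Re(Bu|u)_s\ge-C_s\|u\|_s^2,\quad u\in\cS.
\end{equation}
The compressions of $B$ to $\{j,k\le R\}$ satisfy the same inequalities. For initial data in $\cS$, the solutions of the compressed equations $\partial_tu+Bu=0$ and their time derivatives are therefore bounded in every $\cH^s$, uniformly in $R$ and locally uniformly in $t\ge0$. Ascoli's theorem gives a solution in $C^\infty([0,\infty[;\cS)$, which is unique by \eqref{acc}. We get a strongly continuous semigroup $e^{-tB}$ on each $\cH^s$, $s\ge s_0$. The invariant subspace $\cS$ is a core for its generator.

Let us check \eqref{acc} for $B=-\cL$ and $s_0=2$. Put $n=j+k$, $\theta(n)=(1+n)^{2s}$ for $n\ge0$ and $\theta(n)=0$ for $n<0$. The operator $i[H,\cdot\,]$ is antisymmetric on $\cH^0$. Its diagonal part commutes with $\theta$, and the other terms have coefficients $\cO(1+n)$ and change $n$ by at most 2. Its contribution to \eqref{acc} is thus $\cO(1)\|\rho\|_s^2$. For $r=1,2$ we have
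\[
(\cD[a^r]\rho)_{jk}=\sqrt{w(j+r)w(k+r)}\,\rho_{j+r,k+r}-w_{jk}\rho_{jk},\qquad w_{jk}=\tfrac12(w(j)+w(k)),
\]
with $w(j)=j$ and $w(j)=j(j-1)$ respectively. The inequality between the geometric and arithmetic means gives
\[
2\Re(\cD[a^r]\rho|\rho)_s\le\sum_{j,k}\Big(\theta(n)(w_{j+r,k+r}-w_{jk})-(\theta(n)-\theta(n-2r))w_{jk}\Big)|\rho_{jk}|^2.
\]
The bracket is at most $\theta(n)$ for $r=1$. For $r=2$ we have $w_{j+2,k+2}-w_{jk}=2n+2$ and $w_{jk}\ge n^2/4-n/2$, so it is at most $\theta(n)((2-2s)n+\cO(1))$. Hence
\begin{equation}\label{ap1}
2\Re(\cL\rho|\rho)_s\le C_s\|\rho\|_s^2-\frac\eta N\|\rho\|_{s+1/2}^2,\qquad s\ge2.
\end{equation}
The semigroup $e^{t\cL}$ preserves positivity and the trace, because the compressions of $\cL$ are Lindblad operators on finite matrices.

We shall use the following standard fact, see \cite[Corollary IV.2.11, Theorem V.3.1]{EnNa}. Assume that the essential norm of a strongly continuous semigroup $e^{-tB}$ is $\cO(e^{-\omega t})$, and let $\delta<\omega$. Then the spectrum of $B$ in $\Re z\le\delta$ consists of finitely many eigenvalues of finite algebraic multiplicity, and the corresponding spectral projection $\Pi_B$ satisfies
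\begin{equation}\label{qc}
\|e^{-tB}(1-\Pi_B)\|=\cO(e^{-\delta't})\quad\text{for some }\delta'>\delta.
\end{equation}

\begin{prop}\label{ess}
If $s\ge2$ is an even integer, the essential norm of $e^{t\cL}$ on $\cH^s$ is $\cO(e^{-\kappa t})$.
\end{prop}

\begin{proof}
We first show that for an equivalent Hilbert norm $|\cdot|$ on $\cH^s$,
\begin{equation}\label{LY}
\partial_t|\rho|^2\le-2\kappa|\rho|^2+C\|\rho\|^2
\end{equation}
along solutions in $\cS$. For $\eta>0$ this follows from \eqref{ap1}.

Let $\eta=0$, so that $U\ne0$. The polynomial $\Lambda=1+H^s$ has degree $4s$ and leading term $(hU)^sa^{*2s}a^{2s}$. Hence $|\rho|^2=\tr(\rho^*\Lambda\rho)+\tr(\rho\Lambda\rho^*)$ is equivalent to $\|\rho\|_s^2$. The Hamiltonian does not contribute to its derivative. By Cauchy-Schwarz,
\[
2\Re\tr(\rho^*\Lambda a\rho a^*)\le\tr(\rho^*a^*\Lambda a\rho)+\tr(\rho^*\Lambda\rho\,aa^*),
\]
and therefore
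\[
\partial_t\tr(\rho^*\Lambda\rho)\le\kappa\tr\big(\rho^*(\Lambda'+\Lambda)\rho\big),\qquad\Lambda'=a^*\Lambda a-\tfrac12(a^*a\Lambda+\Lambda a^*a).
\]
The map $\Lambda\mapsto\Lambda'$ multiplies $a^{*j}a^k$ by $-(j+k)/2$. Thus $\Lambda'+2s\Lambda$ has degree less than $4s$, and $\Lambda'+\Lambda\le-2\Lambda+C$. The same argument applies to $\rho^*$, and we get \eqref{LY}.

By integration and density,
\[
|e^{t\cL}\rho|^2\le e^{-2\kappa t}|\rho|^2+C\int_0^t\|e^{\tau\cL}\rho\|^2\,\dd\tau,\qquad\rho\in\cH^s.
\]
The inclusion $\cH^s\subset\cH^0$ is compact, so the last term tends to 0 along every sequence that tends weakly to 0 in $\cH^s$. The essential norm for $|\cdot|$ is then at most $e^{-\kappa t}$.
\end{proof}

From now on $\cL$ acts on one of these spaces. The results will not depend on the choice of $s$, so the eigenvectors that we study belong to $\cS$.

\section{Supersymmetric approach}\label{ss}

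\subsection{The Witten differential}

Let $c$ be the annihilation operator of a copy of $\cF$, with basis $|n\rangle$, and put $\hat c=\sqrt h\,c$. The normally ordered quantization of $v/\sqrt h$ is
\begin{equation}\label{Z}
Z=h^{-1/2}\big(\hat c^*q(\hat c)+\ell(\hat c)\big)=(m+h\zeta c^*c)c+gc^*+h^{-1/2}f.
\end{equation}
If $\psi_n=t_n/\sqrt{n!}$, the equation $Z\psi=0$ reads
\begin{equation}\label{rec}
(m+h\zeta n)t_{n+1}+h^{-1/2}ft_n+gnt_{n-1}=0,\qquad n\ge0.
\end{equation}
Since $\Re(m+h\zeta n)>0$ and $\zeta\ne0$, the solutions form a line and satisfy $|t_n|\le C^{n+1}$. We fix a normalized solution $\psi\in\cS$.

The first term in the last member of \eqref{Z} is surjective $\cH^{3/2}\to\cH^0$ with a one-dimensional kernel, and the other terms are compact. So $Z$ has index 1, and $\ker Z^*=0$. The operators $Z^*Z$ and $ZZ^*$ equal $h^2|\zeta|^2(c^*c)^3$ plus polynomials of degree at most 4. They are therefore selfadjoint on $\cH^3$, with core $\cS$ and compact resolvents that preserve $\cS$, and their eigenvectors belong to $\cS$. Their non-zero eigenvalues agree, and $Z$ maps the corresponding eigenspaces onto each other. They will serve as Witten Laplacians in degrees 0 and 1.

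\subsection{The Kramers-Fokker-Planck operator}

On $\cF\otimes\cF$, let $a,b$ be the annihilation operators of the two factors. If $X$ is an operator on $\cF$, write $X_a=X\otimes1$ and $X_b=1\otimes X$. With $K=iH+\frac\kappa2a^*a+h\eta a^{*2}a^2$ we have
\[
\cL\rho=-K\rho-\rho K^*+\kappa a\rho a^*+2h\eta\,a^2\rho a^{*2},
\]
and we define
\begin{equation}\label{P}
P=K_a+K_b^*-\kappa b^*a-2h\eta\,b^{*2}a^2.
\end{equation}
Introduce the modes $c=(a+b)/\sqrt2$ and $d=(a-b)/\sqrt2$. The number operator $\hat n=a^*a+b^*b$ equals $c^*c+d^*d$, so the spaces $\cH^s$ are the same for both pairs of modes. We identify the Fock space of $c$ with $\ker d$, and write $\Psi$ for $\psi$ when it is viewed in $\cF\otimes\cF$. As in \cite{StRaZo,RoCl}, $\Psi$ will be a purification of the steady state. Put
\[
Wu=\tr_b|u\rangle\langle\Psi|,\qquad\text{that is}\qquad(Wu)_{jk}=\sum_lu_{jl}\overline{\Psi_{kl}}.
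\]
This operator is continuous on $\cH^0$ and on $\cS$.

\begin{prop}\label{int}
We have $\cL W=-WP$ on $\cS$, and
\begin{equation}\label{KFP}
P=\Gamma d^*d+d^*A-A^*d,\qquad\Gamma=\kappa+4\eta\,\hat c^*\hat c,\qquad A=Z-h\bar\zeta\,d^*d\,c.
\end{equation}
\end{prop}

\begin{proof}
We have $a^2-b^2=2cd$, $a^2+b^2=c^2+d^2$, $a^*a-b^*b=d^*c+c^*d$ and $a^{*2}a^2-b^{*2}b^2=(d^*c+c^*d)(\hat n-1)$. Writing $\{X\}=X-X^*$, the three parts of $P$ are
\begin{align*}
i(H_a-H_b)&=\big\{d^*\big(-i\Delta c+ihU\hat nc+gc^*+h^{-1/2}f\big)\big\},\\
\tfrac\kappa2(a^*a+b^*b-2b^*a)&=\kappa d^*d+\tfrac\kappa2\{d^*c\},\\
h\eta(a^{*2}a^2+b^{*2}b^2-2b^{*2}a^2)&=4h\eta\,c^*c\,d^*d+h\eta\{d^*(c^*c-d^*d)c\}.
\end{align*}
Their sum is \eqref{KFP}.

Since $d\Psi=0$, we have $a\Psi=b\Psi$ and $a^2\Psi=b^2\Psi$. Then \eqref{P} gives $P\Psi=(K_a-K_b)\Psi$, while \eqref{KFP} gives $P\Psi=d^*Z\psi=0$. Thus $X_a\Psi=X_b\Psi$ for $X=a,a^2,K$. For these $X$ we have $X(Wu)=W(X_au)$ and
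\[
(Wu)X^*=\tr_b|u\rangle\langle X_b\Psi|=W(X_b^*u),
\]
which proves that $\cL W=-WP$.
\end{proof}

We have $\Re P=\Gamma d^*d\ge0$, and the only terms in $P$ that do not commute with $\hat n$ are antisymmetric of degree at most 2. So $P$ satisfies \eqref{acc} with $s_0=0$, and $e^{-tP}$ is a contraction on $\cH^0$. We let $P$ act on that space. By uniqueness of solutions in $\cS$,
\begin{equation}\label{sg}
e^{t\cL}Wu=We^{-tP}u,\qquad u\in\cS.
\end{equation}

\subsection{Injectivity}

\begin{hyp}\label{H1}
If $q(\beta)=0$, then $\ell(\beta)+tq'(\beta)\ne0$ for all $t\ge0$.
\end{hyp}

This holds automatically if exactly one of $F,G$ is non-zero. For given $G\ne0$ it excludes two half-lines in the complex $F$-plane. We assume it from now on.

\begin{lemma}\label{inj}
$W$ is injective on $\cH^0$, and $W\cS$ is dense in every $\cH^s$.
\end{lemma}

\begin{proof}
Expanding $\Psi=\sum_nt_nc^{*n}|0\rangle/n!$ gives the symmetric matrix $\Psi_{jk}=2^{-(j+k)/2}t_{j+k}/\sqrt{j!k!}$. Both statements follow if we show that a polynomially bounded sequence $\xi$ with $\sum_k\Psi_{jk}\xi_k=0$ for all $j$ must vanish. Put
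\[
\Xi(x)=\sum_k\frac{2^{-k/2}\xi_k}{\sqrt{k!}}x^k,\qquad R(x)=\sum_nt_nx^{-n-1}.
\]
The first function is entire, and the second is holomorphic for large $|x|$. The assumption says that $\oint x^j\Xi R\,\dd x=0$ on a large circle for all $j\ge0$, so $\Xi R$ extends to an entire function. If $\Xi\not\equiv0$, then $R$ is meromorphic in $\mathbf C$. It vanishes at infinity but not identically, so it is rational with at least one pole.

By \eqref{rec}, the Laurent series at infinity of
\[
(mx+h^{-1/2}f)R-\big((h\zeta x^2+g)R\big)'
\]
contains no negative powers, so this rational function has no poles in $\mathbf C$. Let $\beta/\sqrt h$ be a pole of $R$, of order $n+1$. The terms of order $n+2$ there give $q(\beta)=0$, and those of order $n+1$ then give $\ell(\beta)+nhq'(\beta)=0$. This contradicts Hypothesis \ref{H1}.
\end{proof}

\section{Geometric preparations}\label{geo}

We have $\partial_{\bar\alpha}v=q$ and $\partial_\alpha v=p:=m+2\zeta|\alpha|^2$. As a real vector field, $v$ has Jacobian determinant $J=|p|^2-|q|^2$ and divergence $\kappa+4\eta|\alpha|^2>0$. Our second standing assumption is the following.

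\begin{hyp}\label{H2}
$J\ne0$ at every zero of $v$.
\end{hyp}

There are then finitely many zeros $\alpha_j$, and
\begin{equation}\label{low}
|v(\alpha)|\ge\frac1C\min_j|\alpha-\alpha_j|.
\end{equation}
Write $p_j,q_j,J_j$ for the values at $\alpha_j$. Hypothesis \ref{H1} with $t=0$ shows that $q_j\ne0$. If $J_j>0$, then $\alpha_j$ is a sink of $\dot\alpha=-v$ and we write $j\in\cU_0$. If $J_k<0$, it is a saddle and we write $k\in\cU_1$. The words sink and saddle always refer to this flow. Since $v$ has degree 1 at infinity,
\[
\#\cU_0=\nu+1,\qquad\nu:=\#\cU_1.
\]
For $k\in\cU_1$ put $\omega_k=|J_k|^{1/2}$ and $\Gamma_k=\kappa+4\eta|\alpha_k|^2$. The unstable eigenvalue $\lambda_k>0$ of the saddle satisfies
\begin{equation}\label{lam}
\lambda_k(\lambda_k+\Gamma_k)=\omega_k^2.
\end{equation}

Let $\Phi$ be a multivalued primitive of $\ell/q$ on $\{q\ne0\}$ and put
\begin{equation}\label{phi}
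\phi(\alpha)=|\alpha|^2+2\Re\Phi(\alpha),\qquad\text{so that}\qquad\partial_\alpha\phi=v/q.
\end{equation}
Up to normalization this is the potential of \cite{Ca}. Its descent curves are the trajectories of the polynomial vector field
\begin{equation}\label{flow}
\dot\alpha=-q\bar v,\qquad\text{along which}\qquad\frac vq\,\dd\alpha=-|v|^2\dd t,\quad\dd\phi=-2|v|^2\dd t.
\end{equation}
This field points inward on large circles, so forward trajectories are bounded. The zeros of $q$ are stationary and are not reached in finite time. The linearization at $\alpha_j$ is $\dot x=-|q_j|^2x-q_j\bar p_j\bar x$, with eigenvalues $-|q_j|^2\pm|q_jp_j|$. Thus the saddles are attracting for \eqref{flow}, while a sink has a smooth one-dimensional unstable manifold, tangent to the line
\begin{equation}\label{tan}
(p_j/q_j)\,x^2\le0.
\end{equation}

We call the two halves of this manifold the \emph{rays} from $\alpha_j$. The \emph{action} of a ray is the total decrease $2\int|v|^2\dd t\in\,]0,\infty]$ of $\phi$ along it. If it is finite, then $v\to0$ by uniform continuity, and the ray converges to a zero of $v$. If that zero is a sink, we continue along one of the rays issued from it, and so on. We fix one such continuation of each ray and call it a \emph{branch}. There are finitely many rays, so a branch either ends at a saddle with finite action or has infinite action. We parametrize it by the decrease $\sigma\ge0$ of $\phi$.

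\begin{lemma}\label{len}
On a branch, $\int|\dd\alpha/q|\le C$ over every $\sigma$-interval of length at most $1$.
\end{lemma}

\begin{proof}
We have $|\dd\alpha/q|=\dd\sigma/(2|v|)$. Take small concentric discs $D_j'\Subset D_j$ around each $\alpha_j$. Outside the $D_j'$, $|v|$ is bounded from below. In $D_j$ a local determination of $\phi$ satisfies $|\phi-\phi(\alpha_j)|\le C|v|^2$. During one stay in $D_j$ we therefore have $|v|\ge|\sigma-\sigma_0|^{1/2}/C$ for some $\sigma_0$, and the contribution of this stay is bounded. Each crossing of $D_j\setminus D_j'$ increases $\sigma$ by at least $1/C$. So only a bounded number of the stays in the given interval meet the smaller discs.
\end{proof}

The next lemma will exclude destructive interference.

\begin{lemma}\label{noint}
If both rays from a sink converge to the same saddle, their actions are different.
\end{lemma}

\begin{proof}
The two rays bound a Jordan domain $D$ whose boundary is rectifiable and avoids the zeros of $q$. If the actions were equal, \eqref{flow} would give
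\[
0=\oint_{\partial D}\frac vq\,\dd\alpha=\oint_{\partial D}\Big(\bar\alpha+\frac\ell q\Big)\dd\alpha=2i\operatorname{Area}(D)+2\pi ir,
\]
where $r$ is the sum of the residues of $\ell/q$ in $D$. Then $r$ is real and negative. But $r$ equals $0$, or $m/\zeta$, or $\ell(\beta)/q'(\beta)$ for a simple zero $\beta$ of $q$. The second case is impossible since $\Re m>0$ and $\Re\zeta\ge0$. The third is excluded by Hypothesis \ref{H1}.
\end{proof}

\section{Localization of the spectrum}\label{loc}

From now on $h$ is small, and constants are independent of $h$ unless otherwise stated.

\subsection{The Witten Laplacians}

We need a version of the harmonic approximation of \cite{HeSj,Si}. Let $\tau_\alpha=\exp((\alpha c^*-\bar\alpha c)/\sqrt h)$, so that $\tau_\alpha^{-1}\hat c\,\tau_\alpha=\hat c+\alpha$, and let
\[
Q_u=(\pi h)^{-1}\big|(u\,|\,\tau_\alpha|0\rangle)\big|^2\,\dd^2\alpha
\]
be the Husimi measure of $u\in\cS$. Then $(\hat c^{\,j}\hat c^{*k}u|u)=\int\alpha^j\bar\alpha^kQ_u$. If we move all factors $\hat c^*$ to the right in $hZ^*Z$ or $hZZ^*$, we get the symbol $|v|^2+hr$, where $r$ is a polynomial of degree at most 4 with bounded coefficients. Since $|v|$ grows like $|\alpha|^3$, we have $|r|\le C(1+|v|^2)$. For $Z^\sharp=Z$ or $Z^*$ it follows that
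\begin{equation}\label{aw}
\frac1{2h}\int|v|^2Q_u-C\|u\|^2\le\|Z^\sharp u\|^2\le\frac2h\int|v|^2Q_u+C\|u\|^2.
\end{equation}
In the same way $\|\hat cu\|^2+\|\Gamma u\|^2\le C\int(1+|v|^2)Q_u$, and hence
\begin{equation}\label{ell}
\|Zu\|+\|\hat cu\|+\|\Gamma u\|\le C(\|Z^*u\|+\|u\|),\qquad u\in\cS.
\end{equation}

Write $\tau_j=\tau_{\alpha_j}$. Then
\[
\tau_j^{-1}Z\tau_j=Z_j+\sqrt h\,Z_j'+h\zeta c^*c^2,\qquad Z_j=p_jc+q_jc^*,\quad Z_j'=\zeta(2\alpha_jc^*c+\bar\alpha_jc^2),
\]
and $[Z_j,Z_j^*]=J_j$. So $Z_j=J_j^{1/2}B_j$ at a sink and $Z_k=\omega_kB_k^*$ at a saddle, where $B_j$ and $B_k$ are conjugate to $c$ by metaplectic unitary operators. Such operators preserve $\cS$ and the parity of the photon number. For $k\in\cU_1$ the kernel of $B_k$ is spanned by the even unit vector
\begin{equation}\label{Om}
\Omega_k=\Big(\frac{\omega_k}{|q_k|}\Big)^{1/2}\exp\Big(-\frac{\bar p_k}{2\bar q_k}c^{*2}\Big)|0\rangle.
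\end{equation}
Since $B_k\cS=\cS$, we can choose an odd vector $\Omega_k'\in\cS$ with $Z_k^*\Omega_k'=-Z_k'^*\Omega_k$. Put $e_k=\tau_k(\Omega_k+\sqrt h\,\Omega_k')$. Translates of fixed elements of $\cS$ to different $\alpha_j$ are orthogonal up to $\cO(h^\infty)$. Using also parity, we get
\begin{equation}\label{ek}
Z^*e_k=\cO(h),\qquad(e_k|e_l)=\delta_{kl}+\cO(h).
\end{equation}

\begin{prop}\label{harm}
There is $\delta_0>0$ such that $ZZ^*$ has precisely $\nu$ eigenvalues in $[0,\delta_0]$ and $Z^*Z$ has precisely $\nu+1$. They are all $\cO(h^2)$. Let $E^{(1)}$, $E^{(0)}$ be the respective spectral subspaces. Then $Z:E^{(0)}\to E^{(1)}$ is surjective, and $E^{(1)}$ has an orthonormal basis $\tilde e_k=e_k+\cO(h)$, $k\in\cU_1$.
\end{prop}

\begin{proof}
We claim that $\|Z^*u\|\ge\|u\|/C$ if $u\in\cS$ is orthogonal to all $e_k$. Otherwise there are such unit vectors $u_h$ with $Z^*u_h\to0$ along a sequence $h\to0$. We may assume that $\tau_j^{-1}u_h$ has a weak limit $w_j$ for every $j$. For $\varphi\in\cS$,
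\[
(w_j|Z_j\varphi)=\lim(Z^*u_h|\tau_j\varphi)=0.
\]
At a sink $Z_j\cS=\cS$, so $w_j=0$. At a saddle we get $w_j\in\mathbf C\Omega_j$, and $w_j=0$ follows from $(u_h|e_j)=0$. By dominated convergence the $Q_{u_h}$-measure of the discs $|\alpha-\alpha_j|\le R\sqrt h$ tends to 0 for every $R$. By \eqref{low} and \eqref{aw} the complement of these discs has measure at most $C/R^2$. This is impossible since the total mass is 1.

The statements about $ZZ^*$ follow from the claim, \eqref{ek}, the min-max principle and the spectral theorem. The others follow because $\dim\ker Z=1$ and $\ker Z^*=0$.
\end{proof}

We denote by $\Pi_0,\Pi_1$ the orthogonal projections onto $E^{(0)},E^{(1)}$, also when these spaces are viewed in $\ker d\subset\cF\otimes\cF$.

\subsection{Reduction to a finite matrix}

Write $u=\sum_nd^{*n}u_n/\sqrt{n!}$ with $u_n\in\ker d$. Then \eqref{KFP} becomes
\[
(Pu)_n=n\Gamma u_n+\sqrt n\,A_{n-1}u_{n-1}-\sqrt{n+1}\,A_n^*u_{n+1},\qquad A_n=Z-n\sqrt h\,\bar\zeta\hat c.
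\]
In particular
\begin{equation}\label{off}
\Pi_0P\Pi_0=0,\qquad P\Pi_0=d^*Z\Pi_0=\cO(h),\qquad\Pi_0P=-\Pi_0Z^*d=\cO(h).
\end{equation}
Let $\widehat P=(1-\Pi_0)P$ on the orthogonal complement of $E^{(0)}$. Then $P-(0\oplus\widehat P)$ has finite rank and norm $\cO(h)$. So $-\widehat P$ generates a semigroup, and $\cS\cap(E^{(0)})^\perp$ is a core.

In place of the microlocal weights of \cite{HHS} we use the modified scalar product of H\'erau \cite{He} and Dolbeault, Mouhot and Schmeiser \cite{DoMoSc}. Such scalar products were used on the complement of the quasimodes by Robbe \cite{Ro}.

\begin{prop}\label{hypo}
There is $\delta\in\,]0,\kappa[$ such that $\|e^{-t\widehat P}\|\le2e^{-3\delta t}$ for $t\ge0$.
\end{prop}

\begin{proof}
Let $Y=Z(1+Z^*Z)^{-1}$. Then $\|Y\|\le1/2$ and $\|Z^*Y\|\le1$, so \eqref{ell} shows that $\Gamma Y$ and $A_1Y$ are $\cO(1)$. Define a selfadjoint operator $M$ of norm at most $1/2$ by $(Mu)_0=Y^*u_1$, $(Mu)_1=Yu_0$, and $(Mu)_n=0$ for $n\ge2$. For $u\in\cS$ with $\Pi_0u=0$,
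\begin{align*}
(\widehat Pu|Mu)={}&(Zu_0|Yu_0)-(Y(1-\Pi_0)Z^*u_1|u_1)\\
&+(u_1|\Gamma Yu_0)-\sqrt2\,(u_2|A_1Yu_0).
\end{align*}
The first term is at least $\delta_0(1+\delta_0)^{-1}\|u_0\|^2$, and $\|Y(1-\Pi_0)Z^*\|\le1$. Hence
\[
\Re(\widehat Pu|Mu)\ge\frac1C\|u_0\|^2-C(\|u_1\|^2+\|u_2\|^2).
\]
On the other hand $\Re(\widehat Pu|u)\ge\kappa\sum_{n\ge1}\|u_n\|^2$. For a small fixed $\epsilon\in\,]0,1]$ we get $\Re(\widehat Pu|(1+\epsilon M)u)\ge\|u\|^2/C'$. Since $1/2\le1+\epsilon M\le2$, the result follows by differentiating $((1+\epsilon M)u|u)$ along the semigroup.
\end{proof}

It follows that $(\widehat P-z)^{-1}=\cO(1)$ for $\Re z\le2\delta$. By a Neumann series, $P-z$ is invertible in that half-plane when $|z|\ge C_0h$, if $C_0$ is large. Taking the Schur complement and using \eqref{off}, we find that the spectrum of $P$ in $\Re z\le2\delta$ consists of the zeros in $|z|<C_0h$ of
\begin{equation}\label{det}
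\det\nolimits_{E^{(0)}}\big(z-Z^*\mathcal R(z)Z\big),\qquad\mathcal R(z)=\Pi_1d\,(\widehat P-z)^{-1}d^*:E^{(1)}\to E^{(1)},
\end{equation}
and that the algebraic multiplicities agree.

\subsection{Return to the Lindblad operator}

\begin{prop}\label{iso}
The operators $-\cL$ and $P$ have the same spectrum in $\Re z\le\delta$, with the same algebraic multiplicities.
\end{prop}

\begin{proof}
Here $h$ is fixed. By Duhamel's formula $e^{-tP}-e^{-t(0\oplus\widehat P)}$ is compact, so the essential norm of $e^{-tP}$ is $\cO(e^{-3\delta t})$. Together with Proposition \ref{ess}, this shows that \eqref{qc} applies to both $P$ and $-\cL$. For $u\in\cS$, \eqref{sg} gives
\[
e^{t\cL}\Pi_{-\cL}Wu-We^{-tP}\Pi_Pu=\cO(e^{-\delta't})\quad\text{in }\cH^0,
\]
with $\delta'>\delta$. The left hand side is a finite sum of terms $t^ke^{-zt}w$ with $\Re z\le\delta$, so it vanishes identically. The projections have finite rank, and $\cS\subset\cH^0$, $W\cS\subset\cH^s$ are dense. Hence $W$ maps the range of $\Pi_P$ onto that of $\Pi_{-\cL}$ and intertwines the two semigroups there. It is injective by Lemma \ref{inj}.
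\end{proof}

\section{Asymptotics of eigenvalues}\label{as}

It remains to compute the two factors $\mathcal R(z)$ and $Z$ in \eqref{det}.

\subsection{The contribution of the saddles}

\begin{lemma}\label{R}
For $|z|\le C_0h$, the matrix of $\mathcal R(z)$ in the basis $(\tilde e_k)$ is $D+\cO(h)$, where $D=\operatorname{diag}(\lambda_k/\omega_k^2)$.
\end{lemma}

\begin{proof}
By the resolvent identity we may take $z=0$. On $\cS$ we have
\[
\tau_k^{-1}P\tau_k=P_k+\sqrt h\,P_k'+\cO(h),\qquad P_k=\Gamma_kd^*d+\omega_k(d^*B_k^*-B_kd),
\]
where $P_k'$ is homogeneous of degree 3 and so reverses the parity of $\hat n$. The vectors $\varphi_n=B_k^{*n}d^{*(n+1)}\Omega_k/\sqrt{n!(n+1)!}$, $n\ge0$, are odd and orthonormal, and
\[
P_k\varphi_n=\Gamma_k(n+1)\varphi_n+\omega_k\sqrt{(n+1)(n+2)}\,\varphi_{n+1}-\omega_k\sqrt{n(n+1)}\,\varphi_{n-1}.
\]
Let $x=-\lambda_k/\omega_k$. By \eqref{lam} we have $|x|<1$, $\Gamma_kx+\omega_k-\omega_kx^2=0$ and $\Gamma_k-\omega_kx=\omega_k^2/\lambda_k$. Therefore
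\[
y_k=\frac{\lambda_k}{\omega_k^2}\sum_{n\ge0}\frac{x^n}{\sqrt{n+1}}\,\varphi_n\in\cS
\]
solves $P_ky_k=\varphi_0=d^*\Omega_k$. Replacing $x$ by $-x$, we get a solution $\check y_k$ of $P_k^*\check y_k=d^*\Omega_k$. Both vectors are orthogonal to $\ker d$. In view of \eqref{off},
\begin{align*}
r_k&:=d^*\tilde e_k-\widehat P\tau_ky_k=\sqrt h\,\tau_k(d^*\Omega_k'-P_k'y_k)+\cO(h),\\
\check r_k&:=d^*\tilde e_k-\widehat P^*\tau_k\check y_k=\cO(\sqrt h).
\end{align*}
Now
\[
(\widehat P^{-1}d^*\tilde e_k|d^*\tilde e_l)=(\tau_ky_k|d^*\tilde e_l)+(r_k|\tau_l\check y_l)+(\widehat P^{-1}r_k|\check r_l).
\]
The last term is $\cO(h)$. The vectors $d^*\Omega_k'$ and $P_k'y_k$ are even, while $y_k$ and $\check y_k$ are odd. So the second term is $\cO(h)$ and the first is $\delta_{kl}\lambda_k/\omega_k^2+\cO(h)$.
\end{proof}

\subsection{The interaction matrix}

The coherent states $\xi_\alpha=e^{\alpha c^*/\sqrt h}|0\rangle=e^{|\alpha|^2/2h}\tau_\alpha|0\rangle$ depend holomorphically on $\alpha$ and satisfy
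\[
\hat c\,\xi_\alpha=\alpha\xi_\alpha,\qquad\hat c^*\xi_\alpha=h\partial_\alpha\xi_\alpha,\qquad(\xi_\alpha|\xi_\beta)=e^{\alpha\bar\beta/h}.
\]
From \eqref{Z} and $\Phi'=\ell/q$ we get
\begin{equation}\label{exact}
Z\Big(\frac{e^{\Phi(\alpha)/h}}{q(\alpha)}\xi_\alpha\Big)=\sqrt h\,\partial_\alpha\big(e^{\Phi(\alpha)/h}\xi_\alpha\big),\qquad\|e^{\Phi(\alpha)/h}\xi_\alpha\|=e^{\phi(\alpha)/2h}.
\end{equation}

For $j\in\cU_0$, let $\mathcal C_j$ be the oriented contour that comes in along one of the two branches from $\alpha_j$ and goes out along the other. Put $\varepsilon(\gamma)=-1$ for the first branch and $\varepsilon(\gamma)=1$ for the second. Let $\Phi_j$ be the determination of $\Phi$ along $\mathcal C_j$ with $\Phi_j(\alpha_j)=-|\alpha_j|^2/2$. The corresponding function $\phi_j$ equals $-\sigma$ on each branch. Define
\[
u_j=\int_{\mathcal C_j}e^{\Phi_j(\alpha)/h}\,\xi_\alpha\,\frac{\dd\alpha}{q(\alpha)}.
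\]
The contour is bounded, so the integral converges in $\cS$ by Lemma \ref{len}.

If a branch $\gamma$ from $\alpha_j$ ends at the saddle $\alpha_k$, we write $\gamma:j\to k$ and put
\begin{equation}\label{act}
\mathcal A(\gamma)=\frac{|\alpha_j|^2-|\alpha_k|^2}2-\int_\gamma\frac\ell q\,\dd\alpha.
\end{equation}
Then $2\Re\mathcal A(\gamma)>0$ is the action of $\gamma$. When we integrate \eqref{exact}, the branches of infinite action give no boundary term, and we obtain the exact identity
\begin{equation}\label{Zu}
Zu_j=\sqrt h\sum_{k\in\cU_1}\ \sum_{\gamma:j\to k}\varepsilon(\gamma)\,e^{-\mathcal A(\gamma)/h}\,\tau_k|0\rangle.
\end{equation}

\begin{lemma}\label{norm}
For $j,j'\in\cU_0$, $j\ne j'$, we have
\[
\|u_j\|^2=\frac{2\pi h}{|q_j|\sqrt{J_j}}\,(1+\cO(h)),\qquad(u_j|u_{j'})=\cO(e^{-1/Ch}).
\]
\end{lemma}

\begin{proof}
For any two sinks,
\[
(u_j|u_{j'})=\int_{\mathcal C_j}\int_{\mathcal C_{j'}}e^{(\Phi_j(\alpha)+\overline{\Phi_{j'}(\beta)}+\alpha\bar\beta)/h}\,\frac{\dd\alpha\,\dd\bar\beta}{q(\alpha)\overline{q(\beta)}}.
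\]
The real part of the phase is $\frac12(\phi_j(\alpha)+\phi_{j'}(\beta)-|\alpha-\beta|^2)$. By Lemma \ref{len}, we can restrict the integration to short arcs through $\alpha_j$ and $\alpha_{j'}$ with an error $\cO(e^{-1/Ch})$. For $j\ne j'$ the remaining integral is exponentially small as well.

For $j=j'$ the phase vanishes and is stationary at $\alpha=\beta=\alpha_j$, by \eqref{phi}. Let $s,t$ be the arc lengths of $\alpha,\beta$ counted from $\alpha_j$. Since $\Phi''(\alpha_j)=p_j/q_j$, \eqref{tan} shows that the quadratic part of the phase is
\[
-\tfrac12|p_j/q_j|(s^2+t^2)+st.
\]
It is negative definite, with Hessian determinant $J_j/|q_j|^2$. The amplitude at the origin is $|q_j|^{-2}$, and Laplace's method gives the result.
\end{proof}

By \eqref{Zu} and Proposition \ref{harm}, $(1-\Pi_0)u_j$ is exponentially small. The $\nu+1$ vectors $\Pi_0u_j/\|u_j\|$ therefore form a basis of $E^{(0)}$ that is orthonormal up to exponentially small errors. We have $Z\Pi_0u_j=\Pi_1Zu_j$, and \eqref{Om} together with parity gives
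\begin{equation}\label{ov}
(\tau_k|0\rangle\,|\,\tilde e_l)=\delta_{kl}\,(\omega_k/|q_k|)^{1/2}+\cO(h).
\end{equation}
Define a $\nu\times(\nu+1)$ matrix $T$ by
\begin{equation}\label{T}
T_{kj}=C_{kj}^{1/2}\sum_{\gamma:j\to k}\varepsilon(\gamma)\,e^{-\mathcal A(\gamma)/h},\qquad C_{kj}=\frac{\lambda_k}{2\pi}\Big|\frac{q_j}{q_k}\Big|\sqrt{\frac{J_j}{|J_k|}}.
\end{equation}
Because \eqref{Zu} is exact, the errors in Lemma \ref{norm} and in \eqref{ov} enter only as matrix factors. In orthonormal bases of $E^{(0)}$ and $E^{(1)}$ we get
\begin{equation}\label{DZ}
D^{1/2}Z=(1+\cO(h))\,T\,(1+\cO(h)).
\end{equation}

Let $\mathcal M=D^{1/2}ZZ^*D^{1/2}$ on $E^{(1)}$. This matrix is positive definite and $\cO(h^2)$. By \eqref{DZ} and the min-max principle, its eigenvalues are those of $TT^*$ up to factors $1+\cO(h)$. The determinant in \eqref{det} equals $z\det_{E^{(1)}}(z-\mathcal R(z)ZZ^*)$. By Lemma \ref{R} this is a non-vanishing multiple of
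\[
z\det\big(z(1+X(z))-\mathcal M\big),\qquad X(z)=D^{1/2}\mathcal R(z)^{-1}D^{1/2}-1=\cO(h).
\]
Replace $X$ by $tX$, $0\le t\le1$. Since $\mathcal M$ is selfadjoint, a zero $z$ of the last determinant is at distance $\cO(h)|z|$ from the spectrum of $\mathcal M$. It thus lies in one of the discs $|z-\mu|\le Ch\mu$, where $\mu$ is an eigenvalue of $\mathcal M$. By the argument principle, the number of zeros in each connected component of the union of these discs does not depend on $t$. Together with Proposition \ref{iso}, this proves:

\begin{theo}\label{gen}
Assume Hypotheses {\rm\ref{H1}} and {\rm\ref{H2}}, and let $\nu+1$ be the number of sinks. There is $\delta>0$ such that for $N$ large, the spectrum of $-\cL$ in $\Re z\le\delta$ consists of the simple eigenvalue $0$ and of $\nu$ further eigenvalues $\mu_1,\dots,\mu_\nu$, counted with algebraic multiplicity. They can be labelled so that
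\[
\mu_i=\big(1+\cO(1/N)\big)\,\theta_i,
\]
where $\theta_1,\dots,\theta_\nu>0$ are the eigenvalues of $TT^*$, and $T$ is given by \eqref{act}, \eqref{T} with $h=1/(2N)$.
\end{theo}

In particular the gap is bounded from below when there is only one sink, and exponentially small otherwise. The steady state is $\rho_\infty=W\Psi$.

\section{The double well case}\label{2w}

Assume now that $v$ has precisely three zeros, two sinks $\alpha_{\pm1}$ and a saddle $\alpha_0$. Since $\cL$ commutes with $\rho\mapsto\rho^*$, its spectrum is symmetric about the real axis, and $\mu_1$ is real. If $\mu_Z$ denotes the first non-zero eigenvalue of $Z^*Z$, the preceding section gives
\begin{equation}\label{mu}
\mu_1=(1+\cO(h))\frac{\lambda_0}{|J_0|}\,\mu_Z=(1+\cO(h))\big(|T_{0,-1}|^2+|T_{0,1}|^2\big).
\end{equation}

For $j=\pm1$, let
\begin{equation}\label{S}
S_j=\min_\gamma\Big(|\alpha_j|^2-|\alpha_0|^2-2\Re\int_\gamma\frac{m\alpha+f}{\zeta\alpha^2+g}\,\dd\alpha\Big)>0
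\end{equation}
be the least action of a ray $\gamma$ from $\alpha_j$ that converges to $\alpha_0$, with $S_j=\infty$ if there is none. Since $T\ne0$, the number $S=\min(S_{-1},S_1)$ is finite. A branch that reaches $\alpha_0$ and consists of several rays has action larger than $S$. By Lemma \ref{noint}, each $T_{0,j}$ therefore contains at most one term of action $S$, and it contains one precisely when $S_j=S$. All other terms are exponentially smaller, so
\begin{equation}\label{sum}
|T_{0,-1}|^2+|T_{0,1}|^2=(1+\cO(e^{-1/Ch}))\sum_{j=\pm1}C_{0,j}\,e^{-S_j/h}.
\end{equation}
When only one of the two drives is present, we can eliminate the rays from the result.

\medskip\noindent
{\it One-photon driving.} Let $G=0$, $F\ne0$. The zeros of $v$ are the points $-f/(m+\zeta x)$, where $x=|\alpha|^2$ is a critical point of
\[
V(x)=\int_0^x\log\frac{y|m+\zeta y|^2}{|F|^2}\,\dd y,
\]
and there $J=|F|^2V''(x)$. Assume that there are three of them, $x_{-1}<x_0<x_1$. They are the roots of a cubic, hence simple, and both hypotheses hold.

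Put $w_n=|\psi_n|^2$. By \eqref{rec}, $w_n/w_{n-1}=|F|^2/(hn|m+h\zeta(n-1)|^2)$. The formulae of Stirling and Euler-Maclaurin give
\begin{equation}\label{st}
w_n=C(h)\,x^{-1/2}|m+\zeta x|\,e^{-V(x)/h}(1+\cO(h)),\qquad x=hn,
\end{equation}
uniformly for $x$ in compact subsets of $]0,\infty[$. Outside a neighborhood of $[x_{-1},x_1]$ the $w_n$ decay geometrically.

Let $I=\{n;\,|hn-x_0|\le\epsilon\}$ with $\epsilon$ small and fixed, and $\varrho=\sum_{n\in I}1/w_n$. Let $M_{-1},M_1$ be the sums of the $w_n$ to the left and to the right of $I$. Both are exponentially larger than $\sum_Iw_n$. As for a birth and death chain (see \cite{BoHo}), take
\[
u_n=\chi_n\psi_n,\qquad\chi_{n+1}-\chi_n=\frac{1_I(n)}{\varrho\,w_n},
\]
with $\chi_0$ chosen so that $u\perp\psi$. Then $(Zu)_n=-h^{-1/2}f\,1_I(n)/(\varrho\,\bar\psi_n)$, and
\[
\|Zu\|^2=\frac{|F|^2}{h\varrho},\qquad\|u\|^2=(1+\cO(e^{-1/Ch}))\frac{M_{-1}M_1}{M_{-1}+M_1}.
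\]
By \eqref{st} the quotient of these two numbers is exponentially small. The sequence $e=(1/\bar\psi_n)$ satisfies $(Z^*e)_n=0$ for $n\ge1$. So $Z^*Zu$ is supported at the two ends of $I$, and \eqref{st} gives $\|Z^*Zu\|=\cO(e^{-1/Ch})\|Zu\|$. By Proposition \ref{harm} the same bound holds for $(1-\Pi_0)u$ and $Z(1-\Pi_0)u$. Since $\Pi_0u\perp\psi$ is an eigenvector for $\mu_Z$, we get
\begin{equation}\label{bd}
\mu_Z=(1+\cO(e^{-1/Ch}))\,\frac{|F|^2}{h\varrho}\Big(\frac1{M_{-1}}+\frac1{M_1}\Big).
\end{equation}
With \eqref{mu}, this expresses the gap through the photon number distribution of the purification $\Psi$, which is a relation of the kind conjectured in \cite{NoCl}. At $x_j$ the factor $x^{-1/2}|m+\zeta x|$ equals $|F|/x_j$, and Laplace's method for sums gives
\[
\frac{h\varrho M_j}{|F|^2}=(1+\cO(h))\,\frac{2\pi}{\sqrt{J_j|J_0|}}\,\frac{x_0}{x_j}\,e^{(V(x_0)-V(x_j))/h}.
\]
Inserting this in \eqref{bd} and \eqref{mu}, we obtain \eqref{DW}.

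\medskip\noindent
{\it Two-photon driving.} Let $F=0$ and $|G|>|m|$. The zeros of $v$ are $\alpha_0=0$ and $\alpha_{\pm1}=\pm\alpha_1$, where $x_1=|\alpha_1|^2$ is the unique positive root of $|m+\zeta x|=|G|$. We have $|q_0|=|G|$, $|q_{\pm1}|=|m|$ and
\[
J_0=|m|^2-|G|^2<0,\qquad J_{\pm1}=|m+2\zeta x_1|^2-|m|^2>0,
\]
so both hypotheses hold. The symmetry $\alpha\mapsto-\alpha$ gives $S_{-1}=S_1=S$. To find $S$ it suffices to know the exponential order of $\mu_Z$.

The vector $\psi$ is even. Let $u\in\cS$ be the odd vector with $u_1=1$ and $(Zu)_n=0$ for $n\ge1$. Then $Zu=m|0\rangle$. Hence $(1-\Pi_0)u=\cO(1)$, and by \eqref{ov} the norm of $Z\Pi_0u=m\Pi_1|0\rangle$ has a positive limit. For even $n\ge2$,
\[
\frac{|u_{n+1}|^2}{|u_{n-1}|^2}=\frac n{n+1}\,\frac{|G|^2}{|m+h\zeta n|^2},
\]
so $h\log\|u\|^2\to\int_0^{x_1}\log(|G|/|m+\zeta x|)\,\dd x>0$. Since $\Pi_0u\perp\psi$, we have $\mu_Z=\|Z\Pi_0u\|^2/\|\Pi_0u\|^2$. Comparing with \eqref{mu} and \eqref{sum}, we see that this integral is $S$.

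\medskip
Summing up, we have proved our main result.

\begin{theo}\label{main}
Let $\cL$ be given by \eqref{L}, with $\kappa>0$, $\eta\ge0$ and $(U,\eta)\ne(0,0)$. Assume Hypotheses {\rm\ref{H1}} and {\rm\ref{H2}}, and that $v$ has precisely three zeros, the sinks $\alpha_{\pm1}$ and the saddle $\alpha_0$. Then there is $\delta>0$ such that for $N$ large, the spectrum of $-\cL$ in $\Re z\le\delta$ consists of two simple eigenvalues, $0$ and $\mu_1>0$, and
\begin{equation}\label{EK}
\mu_1=\Big(1+\cO\Big(\frac1N\Big)\Big)\frac{\lambda_0}{2\pi}\sum_{j=\pm1}\Big|\frac{q(\alpha_j)}{q(\alpha_0)}\Big|\sqrt{\frac{J_j}{|J_0|}}\;e^{-2NS_j}.
\end{equation}
Here $J_j$ is the Jacobian determinant of $v$ at $\alpha_j$, $\lambda_0$ is the unstable eigenvalue of the saddle, and $S_j$ is given by \eqref{S}, with $\min_jS_j<\infty$. For every density matrix with $\tr(\rho(a^*a)^4)<\infty$ there is $\rho_1\in\ker(\cL+\mu_1)$ such that
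\[
\|e^{t\cL}\rho-\rho_\infty-e^{-\mu_1t}\rho_1\|_{\tr}\le C(N,\rho)\,e^{-\delta t},\qquad t\ge0.
\]
The assumptions hold in each of the following cases.

\smallskip\noindent
{\rm a)} $G=0$ and $x|m+\zeta x|^2=|F|^2$ has three distinct positive roots. Then $\mu_1$ is given by \eqref{DW}.

\smallskip\noindent
{\rm b)} $F=0$ and $|G|>|m|$. Then $\lambda_0=\sqrt{|G|^2-\Delta^2}-\kappa/2$, and if $x_1>0$ solves $|m+\zeta x_1|=|G|$,
\begin{multline*}
\mu_1=\Big(1+\cO\Big(\frac1N\Big)\Big)\frac{\lambda_0|m|}{\pi|G|}\sqrt{\frac{|m+2\zeta x_1|^2-|m|^2}{|G|^2-|m|^2}}\\
\times\exp\Big(-2N\int_0^{x_1}\log\frac{|G|}{|m+\zeta x|}\,\dd x\Big).
\end{multline*}
\end{theo}

\end{document}
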